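\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}

\title{Complete integrability of derivative nonlinear Schr\"odinger-type systems with an arbitrary dispersion matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider systems of derivative nonlinear Schr\"odinger type in which the number of components, the coupling constants and the invertible dispersion matrix are all arbitrary. We prove that one nondegenerate symmetry of order at least six forces a Lax pair and commuting symmetries of all orders, and we characterize all such systems algebraically. The number six cannot be lowered. For diagonalizable dispersion, each system is gauge equivalent to uncoupled Kaup--Newell systems and linear equations. The Olver--Sokolov list of matrix systems is shown to be complete for nondegenerate symmetries of every order above two, apart from one triangular family.
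\end{abstract}

\section{Introduction}

Multi-field versions of soliton equations are often governed by non-associative algebraic structures. Svinolupov related coupled nonlinear Schr\"odinger equations to Jordan pairs \cite{Svi}. The derivative nonlinear Schr\"odinger (DNLS) equation of Kaup and Newell \cite{KN} extends to Hermitian symmetric spaces \cite{Fordy} and to Jordan triple systems \cite[theorem 6.4]{Sok}. The other scalar DNLS equations \cite{CLL,Kundu} are its gauge transforms, but their multi-field versions have mostly been found case by case.

Olver and Sokolov \cite{OS} examined the systems
\begin{equation}\label{OS}
P_t=P_{xx}+f(P,S,P_x,S_x),\qquad S_t=-S_{xx}+g(P,S,P_x,S_x),
\end{equation}
where $f$ and $g$ are non-commutative polynomials of weight 5. The fields have weight 1 and $\partial_x$ has weight 2. They listed the systems that have a symmetry with linear part $(P_{xxxx},-S_{xxxx})$. Tsuchida and Wadati \cite{TW} proved that each entry has a Lax pair or is linearizable, so that it is `S-integrable' or `C-integrable' in the sense of Calogero \cite{Cal}. Later lists cover vector unknowns \cite{SW}, mixed scalar and vector unknowns \cite{TWo} and matrix systems with conservation laws \cite{AS}. Each list prescribes the algebraic form of the nonlinearity and tests symmetries or conservation laws of fixed orders. Results without a bound on the order are available for two commuting components \cite{SaW2,MNW}. Bakirov's example shows that a single symmetry need not imply integrability \cite{BSW}.

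Our purpose is to extend the theorem of Tsuchida and Wadati to all systems
\begin{equation}\label{sys}
u_t=K=\Lambda u_{xx}+K_3(u,u,u_x)+K_5(u,u,u,u,u).
\end{equation}
Here $u$ lies in a finite-dimensional complex vector space $E$, and $K_3$, $K_5$ are arbitrary multilinear maps. The matrix $\Lambda$ is invertible and may have Jordan blocks. No phase invariance is assumed. A \emph{symmetry of order $n$} is a polynomial flow $u_\tau=M\partial_x^nu+\cdots$ of weight $2n+1$ that commutes with \eqref{sys}. It is \emph{nondegenerate} if $M$ is invertible.

\begin{theorem}\label{main}
The following properties of \eqref{sys} are equivalent.
\begin{enumerate}
\item[(i)] It has a nondegenerate symmetry of some order $n\ge6$.
\item[(ii)] It has mutually commuting nondegenerate symmetries of all orders $n\ge1$.
\item[(iii)] It is obtained by eliminating the $y$-derivatives from \eqref{tflow} and \eqref{xflow}, for data satisfying \eqref{JP}--\eqref{Dc}.
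\end{enumerate}
Such a system has the Lax pair \eqref{Lax}. If $\Lambda$ is diagonalizable, a locally invertible gauge transformation maps it to the uncoupled systems \eqref{KN}. If the Jordan products vanish, it is linearizable for any $\Lambda$.

When $\Lambda^2=1$, the orders $3$ and $4$ may also be admitted in (i), but the order $5$ may not.
\end{theorem}

\begin{theorem}\label{nonab}
Let a non-abelian system \eqref{OS} have a nondegenerate symmetry of order $n\ge3$. Then one of the following holds.
\begin{enumerate}
\item[(a)] It has a symmetry with linear part $(\partial_x^mP,(-1)^{m-1}\partial_x^mS)$ for every $m\ge1$. It therefore falls under the classification of \cite{OS}.
\item[(b)] Up to the interchange $P\leftrightarrow S$, $t\to-t$, it is
\begin{equation}\label{exc}
P_t=P_{xx}+\alpha S_xS^2+\beta SS_xS+\gamma S^2S_x,\qquad S_t=-S_{xx},
\end{equation}
with $(\alpha,\beta,\gamma)\ne0$. Up to a factor, this system has exactly one symmetry of order above two, and its order is five.
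\end{enumerate}
\end{theorem}

The main step is to show that (i) produces a symmetry of \emph{first} order. When its time is taken as the space variable, the dispersion matrix becomes an involution.

Section 2 constructs the systems in (iii), with their Lax pairs, symmetries and gauge transformations. Section 3 inverts the gauge transformations and solves the linearizable systems. Section 4 proves that (i) implies (iii), and section 5 contains some remarks. The order five and theorem \ref{nonab} are treated in the appendix.

\section{`S-integrable' systems}

\subsection{Algebraic data}

Let $E=E_+\oplus E_-$, and let $J=\pm1$ on $E_\pm$. The letters $p$ and $s$ denote elements of $E_+$ and $E_-$. Take trilinear products $\{p,s,p'\}\in E_+$ and $\{s,p,s'\}\in E_-$, symmetric in their outer arguments, and put
\[
\delta(p\otimes s)p'=\{p,s,p'\},\qquad \delta(p\otimes s)s'=-\{s,p,s'\}.
\]
An operator $X$ preserving $E_\pm$ acts on $E_+\otimes E_-$ by $X\cdot(p\otimes s)=Xp\otimes s+p\otimes Xs$. It is a derivation of the products if and only if $[X,\delta(h)]=\delta(X\cdot h)$ for all tensors $h$. The derivations form a Lie algebra $\fd$, in which $J$ is central.

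Our data are the two products, a linear map $C:E_+\otimes E_-\to\fd$ and an invertible $D\in\fd$. For all $h,h'$ they must satisfy
\begin{gather}
\delta(h)\in\fd,\label{JP}\\
[C(h),C(h')]=C\bigl(C(h)\cdot h'-C(h')\cdot h+\delta(h)\cdot h'\bigr),\label{RB}\\
[D,\delta(h)+C(h)]=0,\qquad C(D\cdot h)=0.\label{Dc}
\end{gather}
Condition \eqref{JP} defines a Jordan pair \cite{Loos}. Condition \eqref{RB} is a Rota--Baxter identity, a form of the modified Yang--Baxter equation \cite{STS}. Typical solutions come from a splitting into two subalgebras. Golubchik and Sokolov used such splittings to construct integrable systems on graded Lie algebras \cite{GS}.

The Lax matrices take values in the Tits--Kantor--Koecher algebra $\fg=\fd\oplus E$, with
\[
[X,e]=Xe,\qquad [s,p]=\delta(p\otimes s),\qquad [E_\pm,E_\pm]=0 .
\]
Its centre is zero, so the adjoint representation realizes it by matrices.

We also need a standard covering of $\fg$ (cf.\ \cite{BS}). Let $\fk$ be the quotient of $E_+\otimes E_-$ by the span of all $\delta(h)\cdot h'+\delta(h')\cdot h$. This span is $\fd$-invariant. By \eqref{JP} and \eqref{RB}, both $\delta$ and $C$ vanish on it. In $\fk$ we have
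\begin{equation}\label{quart}
\{p,s,p\}\otimes s=p\otimes\{s,p,s\}.
\end{equation}
On $\tilde\fg=\fd\oplus\fk\oplus E$ we replace the formula for $[s,p]$ by $[s,p]=p\otimes s$, and add
\[
[h,e]=\delta(h)e,\qquad [h,h']=\delta(h)\cdot h',\qquad [X,h]=X\cdot h .
\]
For three elements of $E$, the Jacobi identity is the symmetry of the products. Its other cases hold because $\fd$ acts on $\fk\oplus E$ by derivations and $h$ acts there as $\delta(h)$. The map $h\mapsto\delta(h)$ gives a homomorphism $\tilde\fg\to\fg$.

\subsection{Lax pairs and symmetries}

We first use an auxiliary space variable $y$. For $u=p+s$, set
\begin{equation}
j=p\otimes s,\qquad \nabla=\partial_y+\ad C(j),\qquad U=\zeta^2J+\zeta u-C(j),
\end{equation}
where $\zeta$ is the spectral parameter.

We apply the dressing method of \cite{DS} in $\tilde\fg$. There is a series $Z=\zeta^{-1}Z_1+\zeta^{-3}Z_3+\cdots$ of $E$-valued differential polynomials such that $e^{-\ad Z}(\partial_y-U)$ has no component in $E$. Indeed, $\ad J$ is invertible on $E$, so the coefficient of $\zeta^{2-k}$ determines $Z_k$. Since $J$ commutes with $\fd\oplus\fk$, the series
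\[
Y=e^{\ad Z}J=\sum_{m\ge0}\zeta^{-m}Y_m
\]
commutes with $\partial_y-U$. That is,
\begin{equation}\label{rec}
\nabla Y_m=[J,Y_{m+2}]+[u,Y_{m+1}].
\end{equation}
The coefficient $Y_m$ has weight $m$. It lies in $E$ for odd $m$ and in $\fk$ for even $m>0$.

We have $Z_1=-Ju$, and hence $[Z_1,e]=e_+\otimes s+p\otimes e_-$ for $e\in E$. Expanding the exponential gives $Y_2=\frac12[Z_1,Y_1]$ and $Y_4=[Z_1,Y_3]-\frac14[Z_1,[Z_1,Y_2]]$. With \eqref{rec} and \eqref{quart}, this yields
\begin{equation}\label{Ys}
\begin{gathered}
Y_1=u,\qquad Y_2=j,\qquad Y_3=J(\nabla u+\delta(j)u),\\
Y_4=z:=\nabla p\otimes s-p\otimes\nabla s+\tfrac32\{p,s,p\}\otimes s .
\end{gathered}
\end{equation}
For $n\ge1$ we define a flow and a Lax matrix by
\begin{equation}\label{flows}
u_{t_n}=\nabla Y_{2n-1}-C(Y_{2n})u,\qquad
V_n=\sum_{m=0}^{2n-1}\zeta^{2n-m}Y_m-C(Y_{2n}),
\end{equation}
where $V_n$ is projected to $\fg$. The linear part of this flow is $J^{n-1}\partial_y^nu$. For $t=t_2$ it reads
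\begin{equation}\label{tflow}
u_t=J\nabla\bigl(\nabla u+\delta(j)u\bigr)-C(z)u .
\end{equation}
The derivation $D$ gives one more flow. With $A=JD$ and $j_A=Ap\otimes s$, let
\begin{equation}\label{xflow}
u_x=\nabla(Au)-C(j_A)u,\qquad U'=\zeta^2D+\zeta Au-C(j_A).
\end{equation}

We check that each flow satisfies the zero-curvature equation with $U$. Each has the form $u_\tau=\nabla w-C(h)u$, with Lax matrix $V=V^+-C(h)$, where $V^+$ contains only positive powers of $\zeta$. Then $j_\tau+C(h)\cdot j=[Z_1,\nabla w]$, and \eqref{RB} gives
\begin{equation}\label{curv}
\begin{split}
U_\tau-V_y+[U,V]={}&\zeta\nabla w-\nabla V^++[\zeta^2J+\zeta u,V^+]\\
&-C\bigl([Z_1,\nabla w]-\nabla h-[j,h]\bigr).
\end{split}
\end{equation}
For \eqref{flows}, the first line vanishes by \eqref{rec}. So does the second, because
\begin{equation}\label{current}
[Z_1,\nabla Y_{2n-1}]=[u,Y_{2n+1}]-\delta(Y_{2n})\cdot j=\nabla Y_{2n}+[j,Y_{2n}].
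\end{equation}

For \eqref{xflow}, the first line of \eqref{curv} equals $\zeta^2[D,\delta(j)+C(j)]=0$. In the second line we calculate modulo $\ker C$. By \eqref{Dc}, $A$ may be moved from one tensor factor to the other, and $[C(j),A]=-\delta(D\cdot j)$ on $E_-$. Thus
\begin{align*}
[Z_1,\nabla(Au)]-\nabla j_A&\equiv p\otimes[C(j),A]s=p\otimes\{s,Ap,s\}-p\otimes\{As,p,s\},\\
[j,j_A]&=-\delta(j_A)\cdot j=p\otimes\{s,Ap,s\}-\{Ap,s,p\}\otimes s .
\end{align*}
To compare these, differentiate \eqref{quart} in $p$ along $Ap$ and use $D\in\fd$:
\[
2\{Ap,s,p\}\otimes s\equiv p\otimes\bigl(A\{s,p,s\}+\{s,Ap,s\}\bigr)=2p\otimes\{As,p,s\}.
\]
Hence \eqref{curv} vanishes in this case too.

Next we show that all these flows commute. Take two of them, $\partial'$ and $\partial''$, with matrices $V'$ and $V''$. Put $\hat\partial=[\partial',\partial'']$ and $\Omega=\partial'V''-\partial''V'-[V',V'']$. The Jacobi identity gives
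\[
\zeta\hat\partial u-C(\hat\partial j)=\Omega_y+[\Omega,U].
\]
The matrix $\Omega$ vanishes at $u=0$. Suppose $\Omega\ne0$, and let $\Omega^{(d)}$ be its part of lowest degree $d$ in $u,u_y,\dots$. Then $\hat\partial u$ starts in degree at least $d$, and $\hat\partial j$ in degree at least $d+1$. Therefore
\[
\zeta(\hat\partial u)^{(d)}=\Omega^{(d)}_y+\zeta^2[\Omega^{(d)},J].
\]
The highest power of $\zeta$ shows that the $E$-component of $\Omega^{(d)}$ is zero. The $\fd$-component is annihilated by $\partial_y$, so it is zero as well. This contradiction proves $\Omega=0$ and $\hat\partial u=0$.

Finally we change the space variable. Under any flow $u_x=Au_y+(\text{cubic in }u)$ with invertible $A$, the derivative $\partial_x^ku$ equals $A^k\partial_y^ku$ plus a polynomial in lower derivatives. So $u,u_x,u_{xx},\dots$ are free generators of the same algebra of differential polynomials, with the same weights. A flow that commutes with $\partial_x$ and $\partial_y$ is thus an evolution equation in either variable.

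In the variable $x$, equation \eqref{tflow} becomes a system \eqref{sys} with $\Lambda=JA^{-2}$. Its Lax pair is
\begin{equation}\label{Lax}
\Psi_x=U'\Psi,\qquad \Psi_t=V_2\Psi,
\end{equation}
where $u_y$ is eliminated by \eqref{xflow}. The flows \eqref{flows} become commuting symmetries with leading matrices $J^{n-1}A^{-n}$. This proves (iii)$\Rightarrow$(ii), and (ii)$\Rightarrow$(i) is trivial.

\subsection{Gauge transformations}

Assume now that $[D,\delta(h)]=0$ for all $h$. This is clear if $\delta=0$. It also holds if $\Lambda$, and hence $D$, is diagonalizable. Indeed, by \eqref{Dc} the operator $[D,\delta(h)]=(\delta+C)(D\cdot h)$ commutes with $D$, so $(\ad D)^2\delta(h)=0$.

Under this assumption $A$ commutes with all $\delta(h)$ and $C(h)$. Inside both maps it may be moved between the tensor factors. The operator $\partial_x+\ad C(j_A)$ sends $u$ to $A\nabla u$, and it commutes with $\nabla$ by zero curvature at $\zeta=0$. So it also acts as $A\nabla$ on $\nabla u+\delta(j)u$.

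We rename $\delta(Ap\otimes s)$ and $C(Ap\otimes s)$ as $\delta(p\otimes s)$ and $C(p\otimes s)$, which preserves \eqref{JP} and \eqref{RB}. The system becomes
\begin{equation}\label{expl}
u_t=\Lambda\nabla\bigl(\nabla u+\delta(j)u\bigr)-C(\Theta z)u,\qquad \nabla=\partial_x+C(j).
\end{equation}
Here $\Theta=J\Lambda$ acts on the first factor of $z$, and $z$ is given by \eqref{Ys} with the new $\nabla$ and products.

Conversely, let $\delta$ and $C$ satisfy \eqref{JP} and \eqref{RB}. Let $\Theta$ be invertible, preserve $E_\pm$ and have the two properties just stated for $A$. Then \eqref{expl} belongs to the class (iii): take for $A$ a polynomial in $\Theta$ with $A^{-2}=\Theta$.

Let $\Gamma$ be the group of automorphisms of the Jordan pair that commute with $\Theta$. By \eqref{Lax} at $\zeta=0$, the equations
\begin{equation}\label{F}
F_x=FC(j),\qquad F_t=FC(\Theta z),\qquad F(x_0,t_0)=1
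\end{equation}
are compatible and define $F\in\Gamma$. The field $v=Fu$ satisfies the Kaup--Newell system
\begin{equation}\label{KN}
v_t=\Lambda\bigl(v_x+\delta(v_+\otimes v_-)v\bigr)_x .
\end{equation}
If $\Theta$ is diagonalizable, a product of eigenvectors vanishes unless their three eigenvalues agree, and it then lies in the same eigenspace. So \eqref{KN} splits into one system for each eigenvalue of $\Theta$. Those with zero products are linear.

\subsection{Examples}

(a) Take $N$ pairs $(P_i,S_i)$ of square matrices of one size, with $\Theta=\theta_i\ne0$ on the $i$th pair. Let a tuple of matrices $(X_1,\dots,X_{2N})$ act by
\[
P_i\mapsto X_{2i-1}P_i-P_iX_{2i},\qquad S_i\mapsto X_{2i}S_i-S_iX_{2i-1}.
\]
Let $\delta(j)$ be the tuple $X_{2i-1}=P_iS_i$, $X_{2i}=-S_iP_i$, and let $C(j)$ have entries $\sum_bc_{ab}X_b$. Then \eqref{RB} holds whenever
\[
c(a)c(b)=c\bigl(c(a)b+a\,c(b)+ab\bigr)
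\]
for the componentwise product on $\mathbb C^{2N}$. By \cite[theorem 1]{Gub}, there are exactly $4^N(2N+1)^{2N-1}$ such matrices $c$. For $N=1$ there are twelve. Comparing $U'$ with the Lax matrices of \cite{TW}, one recovers, up to scaling, the seven `S-integrable' systems of that paper and their transposes.

(b) For $N=2$ and $c(a)=(a_3,0,0,a_2)$, equation \eqref{expl} is
\begin{align*}
P_{1,t}&=\theta_1\nabla(\nabla P_1+2P_1S_1P_1)-\theta_2T_2P_1,&\nabla X&=X_x+P_2S_2X,\\
S_{1,t}&=-\theta_1\nabla(\nabla S_1-2S_1P_1S_1)+\theta_2S_1T_2,&\nabla X&=X_x-XP_2S_2,\\
P_{2,t}&=\theta_2\nabla(\nabla P_2+2P_2S_2P_2)-\theta_1P_2T_1,&\nabla X&=X_x+XS_1P_1,\\
S_{2,t}&=-\theta_2\nabla(\nabla S_2-2S_2P_2S_2)+\theta_1T_1S_2,&\nabla X&=X_x-S_1P_1X.
\end{align*}
The right column defines $\nabla$ for the field in that row, and
\[
T_1=S_1\nabla P_1-(\nabla S_1)P_1+3(S_1P_1)^2,\qquad
T_2=(\nabla P_2)S_2-P_2\nabla S_2+3(P_2S_2)^2 .
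\]
All four fields are coupled, and the ratio $\theta_1/\theta_2$ is arbitrary.

(c) The assumption of section 2.3 can fail when $\Lambda$ has Jordan blocks. Take one matrix pair over $\mathbb C[\epsilon]/(\epsilon^2)$, and write the tuple $\delta(j)$ as $\delta_0(j)+\epsilon\delta_1(j)$. The map $C=-\delta_0$ comes from a splitting into two subalgebras, so it satisfies \eqref{RB}. Put $D=J+\epsilon D_0$, where $D_0$ is the tuple $(X,0)$ with a constant non-scalar $X$. Then \eqref{Dc} holds, but $[D,\delta(j)]=\epsilon[D_0,\delta_0(j)]\ne0$.

\section{`C-integrable' systems}

We now invert the map $u\mapsto v$, first for general $\delta$. Let $\fk'$ be the quotient of $\fk$ by the relations $\Theta p\otimes s=p\otimes\Theta s$. It is a Lie algebra over $\mathbb C[\Theta]$, and $C$ is defined on it.

For a solution $v$ of \eqref{KN}, form $j[v]$ and $z[v]$ with $C=0$. Equation \eqref{current} for $n=2$, multiplied by $\Theta$, gives
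\[
j[v]_t=(\Theta z[v])_x+[j[v],\Theta z[v]].
\]
Hence the linear equations
\begin{equation}\label{g}
g_x=g\,j[v],\qquad g_t=g\,\Theta z[v],\qquad g(x_0,t_0)=1
\end{equation}
have a solution in the simply connected Lie group of $\fk'$.

Identity \eqref{RB} says that the graph of $C$ is a subalgebra of $\fk'\rtimes\operatorname{Lie}\Gamma$. The corresponding local subgroup is the graph of an analytic $\Gamma$-valued map $\mathcal C$, which depends only on the algebraic data. This is the usual integration of a Rota--Baxter operator \cite{STS,GLS}. Near $(x_0,t_0)$, put
\begin{equation}\label{inv}
F=\mathcal C(g),\qquad u=F^{-1}v .
\end{equation}
The logarithmic derivatives of $(g,F)$ are
\[
(F^{-1}j[v],\,F^{-1}F_x),\qquad (F^{-1}\Theta z[v],\,F^{-1}F_t),
\]
and they lie in the graph of $C$. These two relations are \eqref{F}, so $u$ solves \eqref{expl}. For given $v$ they determine $F$ uniquely. Thus \eqref{inv} produces every germ of a solution of \eqref{expl}.

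If $\delta=0$, then \eqref{KN} is the linear system $v_t=\Lambda v_{xx}$. The algebra $\fk'$ is abelian, and \eqref{g} is a quadrature. The general local solution of \eqref{expl} is therefore
\begin{equation}
u=\mathcal C(g)^{-1}v,\qquad
g=\int_{(x_0,t_0)}^{(x,t)}v_+\otimes v_-\,dx+\Theta(v_{+,x}\otimes v_--v_+\otimes v_{-,x})\,dt .
\end{equation}
For example, take matrices with $C(p\otimes s)p'=0$ and $C(p\otimes s)s'=-sps'$. This gives the first `C-integrable' system of \cite{TW}, with the solution found there.

\section{Completeness of the list}

\subsection{Symbols}

Let $G$ be a nondegenerate symmetry of \eqref{sys}, of order $n\ge3$ and with leading matrix $M$. Subscripts on $K$, $G$ and $H$ denote the degree in $u$. We use the symbolic method in the manner of Sanders and Wang \cite{SaW1}.

In an $E$-valued differential polynomial of degree $k$, substitute $u=\sum_{i=1}^k\epsilon_i\exp(\xi_ix)e_i$. The coefficient of $\prod_i\epsilon_i\exp(\xi_ix)$ is its \emph{symbol}, a polynomial in $\xi$ with values in $\operatorname{Hom}(E^{\otimes k},E)$. Put $\xi_0=-\xi_1-\dots-\xi_k$. The commutator with $M\partial_x^nu$ multiplies symbols by
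\[
Q_G=(-\xi_0)^nM_0-\sum_{i=1}^k\xi_i^nM_i ,
\]
where $M_0$ acts on the value and $M_i$ on the $i$th argument. We define $Q_K$ and $Q_H$ likewise from the linear parts of $K$ and of a flow $H$. The equation $[K,G]=0$ gives $[\Lambda,M]=0$ and
\begin{equation}\label{low}
Q_KG_3=Q_GK_3,\qquad Q_KG_5-Q_GK_5+[K_3,G_3]=0 .
\end{equation}

A \emph{block} is a joint generalized eigenspace of the commuting operators $\Lambda_i$, $M_i$. On a block, let $\lambda_i$ be the eigenvalue of $\Lambda_i$. There $Q_K$ and $Q_G$ are simultaneously triangular, with diagonal entries
\[
q_K=\sum_{i=0}^k\alpha_i\xi_i^2,\qquad q_G=\sum_{i=0}^k\beta_i\xi_i^n .
\]
Here $\alpha_0=\lambda_0$, $\alpha_i=-\lambda_i$ for $i\ge1$, and all $\alpha_i,\beta_i$ are nonzero.

The form $q_K$ is the restriction of a nondegenerate form to a hyperplane, so its rank is at least $k-1$. Thus $Q_K$ is injective for $k\ge2$, and a symmetry is determined by its linear part. Solving the triangular equations one component at a time, we also obtain
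\begin{equation}\label{div}
q_K,\ q_G\text{ coprime and }Q_Gf\in\im Q_K\quad\Longrightarrow\quad f\in\im Q_K .
\end{equation}
If such an $f$ has degree less than two in $\xi$, it is zero.

\begin{lemma}\label{L1}
For $k\ge5$, the polynomials $q_K$ and $q_G$ are coprime.
\end{lemma}

\begin{proof}
The form $q_K$ is irreducible. If it divides $q_G$, the vectors $(1)_i$, $(\alpha_i\xi_i)_i$ and $(\beta_i\xi_i^{n-1})_i$ are dependent at every zero of $q_K$. At such a zero, $\xi_0,\xi_1,\xi_2$ may be prescribed freely, since $q_K$ is nonconstant in the remaining variables. The minor formed from these three indices must then vanish identically. But it contains the monomial $\pm\beta_0\alpha_1\xi_0^{n-1}\xi_1$.
\end{proof}

The next lemma is a version of the implicit function theorem of \cite{SaW1}.

\begin{lemma}\label{L2}
Let $H_1=L\partial_x^mu$, where $L$ is a polynomial in $\Lambda$. If $Q_HK_3\in\im Q_K$, then $H_1$ extends to a symmetry $H$ of order $m$, and $[G,H]=0$.
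\end{lemma}

\begin{proof}
Define $H_3$ by $Q_KH_3=Q_HK_3$. Suppose that $[K,H]$ begins with a term $R$ of degree $k\ge5$. We have $[K,[G,H]]=[G,[K,H]]$, and $Q_K$ is injective. So $[G,H]$ has no terms of degree below $k$, and its term $R'$ of degree $k$ satisfies $Q_KR'=Q_GR$. By lemma \ref{L1} and \eqref{div}, $R=Q_Kh$ for some $h$. Replacing $H$ by $H-h$ removes $R$. The weight bounds the degree, so the process ends. Then $[G,H]$ is a symmetry without linear part, and it vanishes.
\end{proof}

\subsection{Cubic resonances}

\begin{lemma}\label{L3}
Let $k=3$, and let $q_K$ and $q_G$ have a common irreducible factor. Assume that $n\ge6$, or that $\Lambda^2=1$ and $n\in\{3,4\}$. After renumbering the arguments, the factor is $\xi_2+\xi_3$, and
\[
\lambda_0=\lambda_1,\qquad\lambda_2=-\lambda_3 .
\]
If $\Lambda^2=1$ and $n=5$, the only further possibility is $\lambda_1=\lambda_2=\lambda_3=-\lambda_0$ with all $\beta_i$ equal.
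\end{lemma}

\begin{proof}
The curve $q_K=0$ is a pair of distinct lines or a smooth conic.

Suppose that the factor is a line. On it the $\xi_i$ are binary linear forms that span a space of dimension two. The $n$th powers of at most four non-proportional binary linear forms are independent. So $q_G=0$ forces the $\xi_i$ into two proportional pairs, and $\sum\xi_i=0$ makes each pair sum to zero. The relations for the $\lambda_i$ follow from $q_K=0$.

Suppose that the factor is a smooth conic. Parametrize it so that each $\xi_i$ is a polynomial of degree exactly two in one variable. No two of them are proportional, and no three have a common root. Take a minimal linear relation among the $\xi_i^n$. It has $r=3$ or $r=4$ terms.

The Wronskian of any $r-1$ of these terms is the same nonzero polynomial, up to a constant. Its degree is at most $(r-1)(2n-r+2)$. At any given point we may omit a term that does not vanish there. Hence the Wronskian is divisible by the product of the $r$ powers $\xi_i^{n-r+2}$, and
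\[
2r(n-r+2)\le(r-1)(2n-r+2).
\]
For $r=3$ this gives $n\le2$, and for $r=4$ it gives $n\le5$. (For this known bound, see \cite{Rez}.)

Now let $\Lambda^2=1$. The conic is smooth only if three or four of the $\alpha_i$ are equal. Any three of the $\xi_i^n$ are independent on it, so the relation $q_G=0$ is unique up to a factor. Transposing two indices shows that $\alpha_i=\alpha_l$ implies $\beta_i=\beta_l$.

Write $\sigma_r$ for elementary symmetric functions. If exactly three $\alpha_i$ are equal, the conic is $\sigma_2=0$ in the corresponding three variables. Their $n$th power sum would then be a multiple of $\sigma_1^n$ modulo $\sigma_2$. This is impossible, since it contains the term $n\sigma_1^{n-3}\sigma_3$. If all four $\alpha_i$ are equal, the conic is $\sigma_1=\sigma_2=0$ in four variables. On it the power sums of degrees $3,4,5$ are $3\sigma_3$, $-4\sigma_4$ and $0$. Only $n=5$ remains.
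\end{proof}

\subsection{Change of the space variable}

Assign a sign to each eigenvalue of $\Lambda$, giving opposite signs to opposite eigenvalues. Let $J$ act by these signs on the generalized eigenspaces. Choose a square root $B$ of $J\Lambda$ that is a polynomial in $J\Lambda$. Then $\Lambda=JB^2$. Moreover, $B$ is a polynomial in $\Lambda$, and it has the same eigenvalue over $\lambda$ and $-\lambda$.

\begin{lemma}\label{L4}
If $n\ge6$, then \eqref{sys} has a first-order symmetry $u_y=Bu_x+\cdots$ that commutes with $G$.
\end{lemma}

\begin{proof}
Let $H_1=Bu_x$. By lemma \ref{L2}, it suffices to prove $Q_HK_3\in\im Q_K$.

Fix a block $\mathcal M$. Let $\mathcal R$ be the commutative algebra generated on it by the $\Lambda_i$ and $M_i$, and let $\fm$ be its nilpotent maximal ideal. A bar denotes reduction modulo $\fm$. We work in $\mathcal M[\xi]/Q_K\mathcal M[\xi]$. The component $f$ of $K_3$ is linear in $\xi$ and satisfies $Q_Gf=0$ there.

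Suppose that $\varphi=Q_Hf\ne0$. After multiplying $f$ by an element of $\mathcal R$, we may assume that $\varphi\ne0$ and $\fm\varphi=0$. Division with remainder by $Q_K$ represents $\varphi$ by a quadratic form whose coefficients are annihilated by $\fm$. Then $q_K$ divides $q_G\varphi$ but not $\varphi$. By lemma \ref{L3}, we may assume that $\xi_2+\xi_3$ divides $q_K$ and $q_G$, but not $\varphi$.

Put $\eta_i=B_i\xi_i$. After interchanging the indices 2 and 3 if necessary,
\[
Q_H=-\sum\eta_i,\qquad Q_K=\pm(\eta_0^2-\eta_1^2-\eta_2^2+\eta_3^2),\qquad Q_G=\sum m_i\eta_i^n,
\]
with invertible $m_i\in\mathcal R$. We have $\bar B_0=\bar B_1$ and $\bar B_2=\bar B_3$. Since $q_G$ vanishes on the line $\xi_2+\xi_3=0$, the elements
\[
d=m_1+(-1)^nm_0,\qquad d'=m_2+(-1)^nm_3
\]
lie in $\fm$.

We solve $Q_K=0$ by
\[
\eta_0=\omega b-a,\quad \eta_1=\omega b+a,\quad \eta_2=b-\omega a,\quad \eta_3=-b-\omega a ,
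\]
so that $Q_H=2\omega(a-b)$. The constraint $\sum\xi_i=0$ takes the form
\begin{equation}\label{con}
(\omega+\nu)w+\kappa b=0,\qquad w=(B_0^{-1}+B_1^{-1})b-(B_2^{-1}+B_3^{-1})a,
\end{equation}
with constants $\nu,\kappa\in\fm$. The forms $w$ and $b$ are a basis, over $\mathcal R$, of the linear forms in $a,b$. Using \eqref{con}, we can write
\[
f=f_1w+f_0b+f_2(\omega+\nu)b,\qquad f_0,f_1,f_2\in\mathcal M .
\]
We now use the two branches of \eqref{con}.

On the first branch, $a$ and $b$ are free and $\omega=-\nu-\kappa b/w$. This is a rational function with coefficients in $\fm$. Here $\varphi=2\omega(a-b)f$ is a nonzero quadratic form in $a,b$. From $\fm\varphi=0$ we get $\fm\omega f=0$, and hence $\omega^2f=0$. Put
\[
\Phi=wf=f_1w^2+f_0wb-\kappa f_2b^2,\qquad \psi=\omega\Phi .
\]
Both $(a-b)\psi=\frac12\bar w\varphi$ and $\bar w\psi=-(\nu w+\kappa b)\Phi$ are polynomials. So $\psi$ is a nonzero quadratic form, whether or not $\bar w$ is proportional to $a-b$. The equation $wQ_Gf=0$ becomes
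\[
a^nd\Phi+b^nd'\Phi+2n(\bar m_1a^{n-1}b-\bar m_2ab^{n-1})\psi=0 .
\]
The terms with $d$ and $\bar m_1$ have degree at most 3 in $b$. The others have degree at least $n-1>3$. Hence
\[
a\,d\Phi=-2n\bar m_1b\psi,\qquad b\,d'\Phi=2n\bar m_2a\psi .
\]
Thus $\psi=ab\,\psi_0$ with a constant $\psi_0\ne0$, and $d\Phi=-2n\bar m_1b^2\psi_0$. Comparing coefficients gives
\begin{equation}\label{contra}
df_1=df_0=0,\qquad \kappa\,df_2\ne0 .
\end{equation}

On the second branch, $\omega$ is free, $b=1$ and $w=-\kappa/(\omega+\nu)$. Write $a-b=\gamma b+\gamma'w$, where $\gamma'$ is invertible. By \eqref{contra}, the identity $d\varphi=0$ becomes
\[
2\omega\bigl(\gamma(\omega+\nu)-\gamma'\kappa\bigr)df_2=0 .
\]
This gives $\gamma\,df_2=0$ and then $\kappa\,df_2=0$, contrary to \eqref{contra}.
\end{proof}

We take $y$ as the space variable, as in section 2.2. The system keeps the form \eqref{sys}, now with dispersion matrix $J$. The symmetry $G$ stays nondegenerate, and $\partial_x$ is a first-order symmetry with leading matrix $A=B^{-1}$. If $\Lambda^2=1$ and $n\in\{3,4\}$, we simply put $y=x$, $J=\Lambda$ and $A=1$.

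\subsection{The algebraic identities}

Let $E_\pm$ be the eigenspaces of $J$. By lemma \ref{L3} and \eqref{div}, the cubic terms are \emph{phase invariant}: they have type $pps$ in the $E_+$-component and type $ssp$ in the $E_-$-component. Such terms can be written uniquely as
\begin{equation}\label{cubic}
\begin{aligned}
(K_3)_+&=\{p,s,p\}_y+2C(p\otimes s)p_y+2C(p\otimes s_y)p,\\
(K_3)_-&=\{s,p,s\}_y-2C(p\otimes s)s_y-2C(p_y\otimes s)s,
\end{aligned}
\end{equation}
with products symmetric in their outer arguments and operators $C(h)$ preserving $E_\pm$. To see this, let $(K_3)_+=f(p_y,s,p)+g(p,s_y,p)$ with $g$ symmetric in its outer arguments. Then
\begin{align*}
2\{p,s,p'\}&=f(p,s,p')+f(p',s,p)-2g(p,s,p'),\\
2C(p\otimes s)p'&=f(p',s,p)-2\{p,s,p'\}.
\end{align*}
The other component is treated in the same way. Formula \eqref{cubic} is the cubic part of \eqref{tflow}.

Number the arguments so that the first two have the same type. Then $q_K=\pm2(\xi_1+\xi_3)(\xi_2+\xi_3)$. This divides $q_H$ for $H_1=J^{m-1}\partial_y^mu$ and every $m$. In particular, lemma \ref{L2} gives a symmetry $H=\partial_y^mu+\cdots$ with $m=3$. We keep the letter $m$, since the appendix uses the same calculation with $m=5$.

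Following the idea of Zakharov and Schulman \cite{ZS}, we evaluate the quintic condition at a resonance. We have $H_3=\rho K_3$ with the polynomial $\rho=q_H/q_K$. At a common zero of $q_K$ and $q_H$ for $k=5$, equation \eqref{low} for $H$ reduces to
\begin{equation}\label{sum}
\sum(\rho_{\rm in}-\rho_{\rm out})\,K_3\bigl(K_3(\cdot,\cdot,\cdot),\cdot,\cdot\bigr)=0 .
\end{equation}
Here $K_3$ denotes the symbol, and the sum runs over the ten choices of the inner triple. For both $q_K$ and $q_H$, the inner and outer values add up to zero. So $\rho_{\rm in}=\rho_{\rm out}$ unless the inner value of $q_K$ vanishes. Only these \emph{resonant} triples contribute.

Take arguments $e\in E_\pm,\ p,\ s,\ p',\ s'$ with $\xi=(\pm k_1,k_2,-k_2,k_3,-k_3)$ and generic $k_a$. Put $h=p\otimes s$ and $h'=p'\otimes s'$. For either sign, \eqref{cubic} gives
\begin{equation}\label{res}
K_3(e,p,s)=2(k_1-k_2)\,r_{12}(h)e,\qquad r_{ab}=\frac{k_a}{k_a-k_b}\,\delta+C .
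\end{equation}
The value of $\rho$ on this triple is
\begin{equation}\label{rho}
\rho_{12}=\frac m2\,\frac{k_1^{m-1}-k_2^{m-1}}{k_1-k_2}.
\end{equation}
The quotient $\Delta=(\rho_{12}-\rho_{13})/(k_2-k_3)$ is a nonzero symmetric polynomial in $k_1,k_2,k_3$.

The resonant triples are the six that contain $p,s$ or $p',s'$. Dividing \eqref{sum} by $-4\Delta(k_1-k_2)(k_1-k_3)(k_2-k_3)$, we obtain a classical Yang--Baxter equation:
\begin{equation}\label{YB}
[r_{12}(h),r_{13}(h')]+r_{12}\bigl(r_{23}(h')\cdot h\bigr)-r_{13}\bigl(r_{32}(h)\cdot h'\bigr)=0 .
\end{equation}
Its residue at $k_1=k_2$ says that $r_{23}(h')$ is a derivation for all $k_2,k_3$. Hence $\delta(h')$ and $C(h')$ lie in $\fd$. Setting $k_1=0$ and then $k_2=0$ in \eqref{YB} gives \eqref{RB}.

By section 2, the system \eqref{tflow} built from these data has a symmetry $u_{yyy}+\cdots$. It has the same cubic terms as our system, so the two third-order symmetries also have the same cubic terms. Subtracting their quintic conditions, we see that the difference $f$ of the two terms $K_5$ satisfies $Q_Hf\in\im Q_K$. Lemma \ref{L1} and \eqref{div} give $f=0$. Our system is therefore \eqref{tflow}.

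It remains to identify $\partial_x$. Put $D=JA$. The cubic condition for this symmetry, evaluated on the triple in \eqref{res}, is
\[
k_1[D,R(h)]-k_2R(D\cdot h)=0,\qquad R=k_1(\delta+C)-k_2C .
\]
The coefficients of $k_1^2$ and $k_2^2$ give \eqref{Dc}. The coefficient of $k_1k_2$ then gives $[D,\delta(h)]=\delta(D\cdot h)$, so $D\in\fd$. Now \eqref{xflow} is a symmetry with the same linear part as $\partial_x$, and the two coincide.

This proves (i)$\Rightarrow$(iii), including the orders 3 and 4 when $\Lambda^2=1$. The failure at order five is shown in the appendix.

\section{Concluding remarks}

For systems \eqref{sys}, one nondegenerate symmetry of order at least six implies complete integrability, whatever the number of components. With diagonalizable dispersion, fields belonging to different values of $\lambda^2$ can interact only through the gauge factor $F$. With Jordan blocks there are further systems, such as example (c), and the change of the space variable accounts for all of them.

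The identities also decide individual cases. The last matrix system discussed in \cite{TW} is, after scaling,
\[
P_t=P_{xx}+2PS_xP+4PSP_x,\qquad S_t=-S_{xx}+2SP_xS+4S_xPS .
\]
Its cubic terms are those of example (a) with $c=\operatorname{diag}(1,-1)$, which makes sense for rectangular matrices. Here \eqref{RB} reduces to $[PS,P'S']=0$. Since the cubic terms are phase invariant, section 4.4 applies for every $n\ge3$. So if $P$ has at least two rows, there is no nondegenerate symmetry of any order above two.

The results are algebraic and local, and we have not treated the analytic scattering problem. Singular dispersion matrices are not covered. For general $\Lambda$, we have not classified the systems whose only nondegenerate higher symmetries have order 3, 4 or 5.

\appendix
\section*{Appendix. Symmetries of order five}
\setcounter{section}{1}\setcounter{equation}{0}

For a term of type $sss$ in the $E_+$-component and $G_1=\partial_x^5u$, we have $q_K=\sum_{i=0}^3\xi_i^2$. Newton's formulas give
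\begin{equation}\label{five}
q_G=-\sum_{i=0}^3\xi_i^5=\rho_Tq_K,\qquad \rho_T=-\tfrac52\sigma_3(\xi_0,\dots,\xi_3).
\end{equation}
On the conic $q_K=0$ this is the Desboves--Elkies identity \cite{Rez}.

Let $T$ be the cubic term of \eqref{exc}. Since $S$ evolves linearly, \eqref{five} shows that
\[
P_\tau=\partial_x^5P+\rho_TT,\qquad S_\tau=\partial_x^5S
\]
is a symmetry. Conversely, any symmetry of order $n\ge3$ has $q_G=0$ on the conic, because the symbol of $T$ is linear and nonzero. By the proof of lemma \ref{L3}, a nonzero linear part must be a multiple of $\partial_x^5u$. So the symmetry is unique up to a factor. The same argument applies to the scalar system
\[
p_t=p_{xx}+s^2s_x,\qquad s_t=-s_{xx},
\]
which completes the proof of theorem \ref{main}.

We turn to theorem \ref{nonab}. In the free associative algebra, symbols are multilinear words with polynomial coefficients \cite{OW}, and $Q_K$, $Q_G$ are scalars on each word. Lemmas \ref{L1}--\ref{L3} and formulas \eqref{cubic}--\eqref{rho} hold without change. If $K_3$ is phase invariant, lemma \ref{L2} gives alternative (a).

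Otherwise lemma \ref{L3} gives $n=5$, and we may take $G_1=\partial_x^5u$. Besides \eqref{cubic}, $K_3$ can contain only a term $T$ of type $SSS$ in the first equation and a term $T'$ of type $PPP$ in the second. We may assume $T\ne0$. We use \eqref{sum} at three resonances.

First, take arguments $s_1,s_2,s_3,p,p'$ with $\xi_1+\xi_2+\xi_3=1$. Let $(\xi_1,\xi_2,\xi_3)$ be generic on the conic of $T$, and let $(1,\xi_4,\xi_5)$ be generic on that of $T'$. Only the triple $s_1,s_2,s_3$ is resonant. The factor $\rho_{\rm in}-\rho_{\rm out}$ is nonzero, since the two points vary independently and $\rho_{\rm in}$ is nonconstant. Hence $T'(T(s_1,s_2,s_3),p,p')=0$. In the free algebra, substituting one nonzero multilinear polynomial into another, in disjoint letters, never gives zero. So the linear symbol of $T'$ vanishes on a smooth conic, and $T'=0$.

Second, take arguments $s_1,s_2,s_3,p,s$ with $\xi=(-k_1,-k_2,-k_3,k_4,-k_4)$. Put $k_0=-k_1-k_2-k_3$, and choose a generic point with $\sum_{i=0}^3k_i^2=0$. The resonant triples are $s_1,s_2,s_3$ and $s_i,p,s$. From \eqref{rho} and \eqref{five},
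\[
\rho_{i4}-\rho_T=\frac5{2(k_4-k_i)}\prod_{l=0}^3(k_4-k_l),\qquad i=0,\dots,3 .
\]
With $h=p\otimes s$, equation \eqref{sum} therefore becomes
\begin{equation}\label{cov}
r_{04}(h)T(s_1,s_2,s_3)=\sum_{i=1}^3T(\dots,r_{i4}(h)s_i,\dots).
\end{equation}
The residues at $k_4=k_0$ and $k_4=k_1$ show that $\delta=0$ on $E_+$ and on $E_-$. Thus \eqref{cov} holds with every $r$ replaced by $C$.

Now $C(h)s_i$ is a combination of the six words in $p,s,s_i$. The coefficients of $s_1p\,s_2s\,s_3$ and $s_1s\,s_2p\,s_3$ in \eqref{cov} exclude the two words with $s_i$ in the middle. The coefficients of $s_1ps\,s_2s_3$ and $s_1sp\,s_2s_3$ then give $C(h)=\ad\mu(h)$ on $E_-$, where $\mu(h)$ is a linear combination of $ps$ and $sp$. The right side of \eqref{cov} is now $[\mu(h),T]$, so $C(h)=\ad\mu(h)$ on $E_+$ as well.

Third, return to the resonance of section 4.4. Triples of a single type are not resonant there, so \eqref{YB} and \eqref{RB} still hold. Identity \eqref{RB} now reads
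\[
\ad[\mu(h),\mu(h')]=2\ad[\mu(h),\mu(h')],
\]
which forces $\mu=0$ in the free algebra.

We conclude that $K_3=(T,0)$ and $[K_3,G_3]=0$. By \eqref{low}, lemma \ref{L1} and \eqref{div}, $K_5=0$. The system is \eqref{exc}, and theorem \ref{nonab} is proved.

\end{document}
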